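# A short proof of Totaro's formula for divided powers in the Witt ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Totaro expressed the divided powers on the fundamental ideal of the 2-localized Witt ring of a field as combinations of exterior powers, with coefficients given by tangent numbers. We deduce his theorem, in every characteristic, from the identity $1+g\tanh t=e^{gt}/\cosh t$ for $g^2=1$. One computation gives both the existence of the divided powers and the formula for them. His binomial formula modulo 2 follows in a few more lines.

## 1. The theorem and earlier work

Let $k$ be any field. Let $GW(k)$ be the Grothendieck–Witt ring of nondegenerate symmetric bilinear forms over $k$. The Witt ring is $W(k)=GW(k)/\mathbf Z\mathbf H$, where $\mathbf H$ is the hyperbolic plane. Since $\mathbf H$ has rank 2, the quotient map identifies the ideal of rank-zero elements of $GW(k)$ with $I=\ker(W(k)\to\mathbf Z/2)$. Exterior powers $\lambda^i$ of elements of $I$ are taken in $GW(k)$. A subscript $(2)$ means that the odd integers are inverted.

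A *divided power structure* on an ideal $J$ of a commutative ring $A$ is a family of maps $\gamma_n:J\to A$, for $n\ge0$, such that for all $x,y\in J$ and $a\in A$:

- (D1) $\gamma_0(x)=1$, $\gamma_1(x)=x$, and $\gamma_n(x)\in J$ for $n\ge1$;
- (D2) $\gamma_n(x+y)=\sum_{i=0}^n\gamma_i(x)\gamma_{n-i}(y)$;
- (D3) $\gamma_n(ax)=a^n\gamma_n(x)$;
- (D4) $\gamma_m(x)\gamma_n(x)=\binom{m+n}{m}\gamma_{m+n}(x)$;
- (D5) $\gamma_n(\gamma_m(x))=\frac{(mn)!}{(m!)^n\,n!}\gamma_{mn}(x)$ for $m\ge1$.

These identities have integer coefficients, and they hold for $\gamma_n(x)=x^n/n!$ in any commutative $\mathbf Q$-algebra.

The tangent numbers $T(n,i)$ are defined by
$$\frac{(\tan t)^i}{i!}=\sum_{n}T(n,i)\frac{t^n}{n!}.$$
They vanish unless $n-i$ is even and nonnegative.

**Theorem** (Totaro [6, Theorem 2.1]). *The numbers*
$$a(n,i)=(-1)^{(n-i)/2}\,\frac{i!}{n!}\,T(n,i)$$
*lie in $\mathbf Z_{(2)}$. For every field $k$, the maps*
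$$\gamma_n(x)=\sum_{i=0}^n a(n,i)\,\lambda^i(x)$$
*form a divided power structure on the ideal $I_{(2)}$ of $W(k)_{(2)}$.*

**Earlier work.** Marshall [4] introduced divided powers in Witt rings. The formula above is Totaro's, and his is the only earlier proof of it that I know. That proof has four stages.

1. It extends $\gamma_2=\lambda^2$ to a divided power structure. This uses a criterion of Berthelot and Ogus [1, Appendix], the $\lambda$-ring structure of $GW(k)$, and the Adams operation $\psi^2$.
2. It expresses products and composites of exterior powers as linear combinations of exterior powers. It follows that some universal formula for $\gamma_n$ exists over $\mathbf Z_{(2)}$.
3. It passes to an auxiliary field over which the exterior powers are rationally independent, and derives a recurrence for the unknown coefficients.
4. It matches that recurrence with the one for tangent numbers.

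**What is new.** The contribution of this note is the proof in Section 3, which needs none of these four stages. We recognize the formula as
$$\sum_n\gamma_n(x)t^n=\lambda_{\tanh t}(x),$$
and we show that the right side lifts to an ordinary exponential series over a group ring. The existence of divided powers is not assumed, and no result of [1], [4] or [6] is used.

**Sources of ideas.** Treating divided powers on a Witt ring through a group ring presentation goes back to Marshall [4]. Garrel [3] constructs other operations by substituting power series into $\lambda_t$. The addition law of $\tanh$ is visible in Serre's identity
$$\lambda_u(x)\lambda_v(x)=(1+uv)^{\operatorname{rank}x}\,\lambda_{(u+v)/(1+uv)}(x)$$
[2, Exercise 27.2(3)], which Totaro uses in stage 2. We do not need that identity.

## 2. Standard preliminaries

We use only diagonalization and the definition of exterior powers. We recall both, to make clear that characteristic 2 and odd denominators cause no trouble.

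**Diagonalization.** The group $GW(k)$ is generated by the rank-one forms $\langle a\rangle$ with $a\in k^\times$. Indeed, splitting off non-isotropic lines from a form leaves an alternating form. This is zero in characteristic not 2, and a sum of hyperbolic planes in characteristic 2. Finally, $\langle1\rangle\perp\mathbf H\cong\langle1,1,-1\rangle$, so $\mathbf H=\langle 1\rangle+\langle-1\rangle$ in $GW(k)$.

**Exterior powers.** The series $\lambda_t(x)=\sum_i\lambda^i(x)t^i$ satisfies
$$\lambda_t(x+y)=\lambda_t(x)\lambda_t(y),\qquad \lambda_t(\langle a\rangle)=1+\langle a\rangle t.$$
For forms, the first rule is the usual decomposition of the exterior algebra of an orthogonal sum, valid in any characteristic. The same rule defines $\lambda_t$ on differences of forms. See [5] for background.

This rule also defines $\lambda_t$ on $GW(k)_{(2)}$. If $B$ is a commutative $\mathbf Z_{(2)}$-algebra and $m$ is odd, each $f\in1+tB[[t]]$ has a unique $m$-th root in $1+tB[[t]]$, found one coefficient at a time. So $f^c$ is defined for $c\in\mathbf Z_{(2)}$. By uniqueness, these powers obey the usual laws of exponents. They also commute with homomorphisms of coefficient rings and with substitution for $t$ of a series without constant term. Thus, for finite sums,
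$$\lambda_t\Big(\sum_a c_a\langle a\rangle\Big)=\prod_a\big(1+\langle a\rangle t\big)^{c_a}\qquad(c_a\in\mathbf Z_{(2)}).\tag{1}$$

## 3. Proof of the theorem

**The coefficients.** Since $\tan(\sqrt{-1}\,t)=\sqrt{-1}\,\tanh t$, the number $a(n,i)$ is the coefficient of $t^n$ in $(\tanh t)^i$. The series $\tanh t$ is the compositional inverse of
$$\operatorname{artanh}t=t+\frac{t^3}{3}+\frac{t^5}{5}+\cdots,$$
which has leading coefficient 1 and only odd denominators. Hence $\tanh t\in\mathbf Z_{(2)}[[t]]$, and so $a(n,i)\in\mathbf Z_{(2)}$. The definition of $\gamma_n$ now reads
$$\sum_n\gamma_n(x)t^n=\lambda_{\tanh t}(x).\tag{2}$$

**The lift.** Let $G=k^\times/k^{\times2}$. Let $A=\mathbf Z_{(2)}[G]\subset\mathbf Q[G]$ be the group ring, and let $J\subset A$ be the kernel of the augmentation $\sum c_g\,g\mapsto\sum c_g$. The ring homomorphism
$$\pi:A\to GW(k)_{(2)},\qquad g\mapsto\langle g\rangle,$$
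is surjective by diagonalization. The rank of $\pi(y)$ is the augmentation of $y$, so $\pi(J)=I_{(2)}$.

Each $g\in G$ has $g^2=1$, so $e^{gt}=\cosh t+g\sinh t$ in $\mathbf Q[G][[t]]$. For $y=\sum c_g\,g\in J$ we have $\sum c_g=0$, and therefore
$$\prod_g(1+g\tanh t)^{c_g}=\prod_g\Big(\frac{e^{gt}}{\cosh t}\Big)^{c_g}=e^{yt}.\tag{3}$$
The left side has coefficients in $A$. Hence $y^n/n!\in A$ for all $n$. For $n\ge1$ this element has augmentation zero, so it lies in $J$. Applying $\pi$ to (3), and using (1) and (2), we get
$$\gamma_n(\pi(y))=\pi\big(y^n/n!\big)\qquad\text{for all }y\in J.\tag{4}$$

**The axioms.** We have just seen that the maps $y\mapsto y^n/n!$ on $J$ satisfy (D1). They satisfy (D2)–(D5) because $A$ is a subring of the $\mathbf Q$-algebra $\mathbf Q[G]$. The composite $A\to GW(k)_{(2)}\to W(k)_{(2)}$ is a surjective ring homomorphism that maps $J$ onto $I_{(2)}$. By (4), it carries each axiom for $y^n/n!$ to the same axiom for $\gamma_n$. ∎

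## 4. Complements

The theorem is now proved. This section recovers two related statements of [6].

**Uniqueness.** Since $\tanh t\equiv t\pmod{t^3}$, formula (2) gives $\gamma_2=\lambda^2$. No other divided power structure on $I_{(2)}$ has this property. Indeed, (D4) and (D5) give
$$(2m+1)\,\gamma_{2m+1}(x)=x\,\gamma_{2m}(x),\qquad 1\cdot3\cdots(2m-1)\,\gamma_{2m}(x)=\gamma_m(\gamma_2(x)).$$
Odd integers are invertible, so $\gamma_2$ determines every $\gamma_n$ by induction.

**The formula modulo 2.** Totaro proves the next result by an induction on binary expansions, using his product and composition formulas for exterior powers. Here it comes from reducing $\tanh t$ modulo 2.

**Corollary** (Totaro [6, Corollary 3.1]). *If $-1$ is a square in $k$, then for $x\in I$ we have, in $W(k)$,*
$$\gamma_n(x)=\sum_{0\le j\le n/2}\binom nj\lambda^{n-2j}(x).$$

*Proof.* Here $2=\langle1,-1\rangle=0$ in $W(k)$. So $W(k)=W(k)_{(2)}$, and only $a(n,i)$ modulo 2 matters.

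Let $s\in\mathbf F_2[[t]]$ be the reduction of $\tanh t$. Reducing $t=\operatorname{artanh}(\tanh t)$ modulo 2 gives
$$t=s+s^3+s^5+\cdots=\frac{s}{1+s^2}.$$
Hence $s^i=t(s^{i-1}+s^{i+1})$ for $i\ge1$. That is,
$$a(n,i)\equiv a(n-1,i-1)+a(n-1,i+1)\pmod 2\qquad(n,i\ge1).$$
By Pascal's rule, the same recurrence holds for $\binom{n}{(n-i)/2}$, read as zero unless $(n-i)/2$ is a nonnegative integer. Both arrays equal 1 at $(n,i)=(0,0)$. Both vanish modulo 2 at every other pair with $n=0$ or $i=0$, because $\binom{2m}{m}=2\binom{2m-1}{m}$ for $m\ge1$. By induction on $n$, they agree modulo 2. ∎

## References

[1] P. Berthelot and A. Ogus, *F-isocrystals and de Rham cohomology. I*, Invent. Math. 72 (1983), 159–199.

[2] S. Garibaldi, A. Merkurjev and J.-P. Serre, *Cohomological Invariants in Galois Cohomology*, University Lecture Series 28, Amer. Math. Soc., 2003.

[3] N. Garrel, *Witt and cohomological invariants of Witt classes*, Ann. K-Theory 5 (2020), 213–248; arXiv:1712.01748.

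[4] M. Marshall, *Exponentials and logarithms on Witt rings*, Pacific J. Math. 127 (1987), 127–140.

[5] S. McGarraghy, *Exterior powers of symmetric bilinear forms*, Algebra Colloq. 9 (2002), 197–218.

[6] B. Totaro, *Divided powers in the Witt ring of symmetric bilinear forms*, Ann. K-Theory 8 (2023), 275–284; arXiv:2209.08634. Statement numbers refer to the arXiv version.
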